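\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\history}{\medskip\noindent\textbf{Historical note.}\ }

\begin{document}

\title[Projective planes in varieties of modular ortholattices]{Projective planes in varieties of modular ortholattices: a proof of Bruns's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture made by Bruns in 1983: a variety of modular ortholattices either lies within the variety generated by those of height two or contains an orthocomplemented projective plane.

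We also determine the minimal varieties whose subdirectly irreducible members have unbounded height. There is exactly one in each characteristic, generated by the subspace lattices of the generic diagonal forms over the prime field. The proof records the failure of an equation in a finite configuration of vectors, and copies the configuration by means of a strategy in a game.

Finally, we show that an equation that fails in some modular ortholattice fails in one of finite height.
\end{abstract}
\maketitle

\begin{center}{\small\scshape Overview}\end{center}
\begin{quote}\small
The subspaces of a finite-dimensional inner product space form a modular ortholattice. In dimension two this lattice has almost no structure, and in dimension three it is a projective plane. Other modular ortholattices, such as the projection lattices of factors of type $\mathrm{II}_1$, have no points at all. Bruns conjectured that equations cannot separate these lattices from projective geometry: a set of laws with a subdirectly irreducible model of height at least three should also hold in a plane.

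The obstacle is that the lengths of vectors in an abstract modular ortholattice cannot be controlled. They lie in a ring about which we know very little. We can prescribe the inner products of a new vector with the vectors already chosen, but we must then accept its length.

We therefore choose a plane in which lengths impose no conditions. Its scalars are rational functions, and a comparison of leading monomials shows that every finite configuration in it can be built in an order in which each new length is linearly independent of all earlier data. Any length is then acceptable, provided that later choices take it into account. Every finite configuration of the plane can thus be copied, and an equation that fails in the plane fails in the given lattice.
\end{quote}

\section*{Introduction}

We prove that every variety of modular ortholattices with a subdirectly irreducible member of height at least three contains an orthocomplemented projective plane. When that member has infinite height, the plane can be named: it depends only on a characteristic.

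Modular ortholattices are the structures that Birkhoff and von Neumann proposed for the logic of quantum mechanics~\cite{BvN}. Those of height two are the lattices $\MO_\kappa$, which consist of $0$, $1$ and $\kappa$ pairs of orthocomplementary atoms. We write $[L]$ for the variety generated by $L$. The variety $[\MO_\omega]$ contains every finite modular ortholattice~\cite{Bruns}. In particular, an orthocomplemented projective plane is infinite, as Baer had shown~\cite{Baer}.

Bruns began the study of the lattice of varieties in 1983, and conjectured that every variety not contained in $[\MO_\omega]$ contains such a plane~\cite{Bruns}. Roddy proved the weaker statement that every such variety contains $\MO_\omega$~\cite{Roddy}. Herrmann and Roddy showed that the variety of an atomic modular ortholattice is generated by its members of finite height, which gives the conjecture for varieties generated by atomic lattices~\cite{HR99,HR00}. Herrmann obtained generation by members of finite height for the projection lattices of finite von Neumann factors~\cite{H10}. He asks in~\cite[Problem~6]{H24} whether every variety is so generated. To our knowledge this was not known even for the variety of all modular ortholattices. Surveys of the subject may be found in~\cite{BH,HW}.

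The results on atomic lattices and on factors draw their finite-dimensional spaces from atoms or from a Hilbert space. For an arbitrary variety neither source is available. We use instead a game that resembles one of Aubone and Iovino~\cite{AI}. They refute a hypothesis on quantum probabilities by a strategy in a game, in which a finite configuration of rays is placed only after the opponent's commitments are known. In our game the finite configuration certifies the failure of an equation, the opponent announces lengths, and each vector is placed in response to the lengths announced before it.

\subsection*{Main results of the paper}
By an \emph{orthocomplemented projective plane} we mean a modular ortholattice of height three in which the join of any two distinct atoms lies above a third atom.

\begin{mainthm}[Bruns's conjecture]\label{thm:a}
Every variety of modular ortholattices that is not contained in $[\MO_\omega]$ contains an orthocomplemented projective plane.
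\end{mainthm}

The difficult case is that of a variety of \emph{unbounded height}, that is, one that has for every $n$ a subdirectly irreducible member of height at least $n$. A single subdirectly irreducible member of infinite height suffices for this. In this case we find much more than a plane.

For a prime field $k$ and an integer $n\ge1$, let $E_n(k)$ be the space $k(t_1,\dots,t_n)^n$ over the field of rational functions, with the form
\[
\ip xy=t_1x_1y_1+\dots+t_nx_ny_n.
\]
The form is anisotropic (Lemma~\ref{lem:keller}), so the subspaces of $E_n(k)$ form a simple modular ortholattice $K_n(k)$ of height $n$. Let $\cK(k)$ be the variety generated by all the $K_n(k)$.

\begin{mainthm}[Minimal varieties of unbounded height]\label{thm:b}
A variety of modular ortholattices has unbounded height if and only if it contains $\cK(k)$ for some prime field $k$. The varieties $\cK(k)$ are pairwise incomparable, and they are therefore exactly the minimal varieties of unbounded height.
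\end{mainthm}

The proof of Theorem~\ref{thm:b} moves finite configurations from a finite-dimensional space into an abstract lattice. Moving them in the opposite direction gives our last result. Every equation is equivalent to one of the form $s=0$ (Section~\ref{sec:cert}).

\begin{mainthm}[Refutations of finite height]\label{thm:c}
Let $s$ be an ortholattice term with $\ell$ occurrences of variables and constants. If $s=0$ fails in some modular ortholattice, it fails in one of height at most $\max(3,\ell)$. Hence the variety of all modular ortholattices is generated by its members of finite height.
\end{mainthm}

Herrmann's question for arbitrary subvarieties remains open (Remark~\ref{rem:open}).

\subsection*{Organization of the paper}
Section~\ref{sec:setting} recalls the coordinatization of modular ortholattices. In Section~\ref{sec:cert} we describe the finite certificates, and in Section~\ref{sec:game} the game that copies them. Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Section~\ref{sec:ab}. Theorem~\ref{thm:c} is proved in Section~\ref{sec:c}, which does not use the game. Section~\ref{sec:remarks} collects consequences and limitations, and Appendix~\ref{app} proves a lemma on perspectivity.

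\section{The geometric setting}\label{sec:setting}

Our arguments concern vectors, whereas a variety supplies only lattices. This section describes the passage between the two.

An \emph{ortholattice} is a bounded lattice with a complementation $a\mapsto a^\perp$ that reverses the order and satisfies $a^{\perp\perp}=a$. Elements $a$ and $b$ are \emph{orthogonal} if $a\le b^\perp$. The \emph{height} is the supremum of the lengths $n$ of chains $c_0<\dots<c_n$. For an element $u$ of a modular ortholattice $L$, the interval $[0,u]$ is a modular ortholattice under $a\mapsto a^\perp\wedge u$. It is a homomorphic image of a subalgebra of $L$, and so belongs to $[L]$~\cite{BH}.

We use two kinds of right modules with an inner product, and call both \emph{spaces}.
\begin{enumerate}
\item A finite-dimensional vector space over a division ring with involution, with a hermitian form that is \emph{anisotropic}: $\ip xx\ne0$ for $x\ne0$.
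\item A \emph{$*$-regular ring} $R$, as a module over itself, with $\ip xy=x^*y$. This is a unital ring with involution in which $x\in xRx$ for all $x$, and $x^*x=0$ only for $x=0$.
\end{enumerate}
In both cases the finitely generated submodules of the space $M$ form a modular ortholattice $L(M)$. Joins are sums, meets are intersections, and $X^\perp$ consists of the vectors orthogonal to all of $X$. In the second case each member of $L(R)$ is $eR$ for a unique \emph{projection} $e=e^2=e^*$, and $(eR)^\perp=(1-e)R$. See~\cite{vN,Sk}.

Elements $a$ and $b$ of a modular ortholattice are \emph{perspective}, written $a\sim b$, if some $c$, called an \emph{axis}, satisfies $a\wedge c=b\wedge c=0$ and $a\vee c=b\vee c$. By modularity $c\wedge(a\vee b)$ is then also an axis, so the relation is the same in every interval $[0,u]$ that contains $a$ and $b$. An \emph{orthogonal $n$-frame} is a family of $n$ nonzero, mutually orthogonal, pairwise perspective elements with join $1$. It is in particular a homogeneous basis of order $n$ in the sense of von Neumann.

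\begin{theorem}[von Neumann~{\cite[Part~II, Chapters~IV and~XIV]{vN}}; see also~\cite{Sk}]\label{thm:vn}
A modular ortholattice with an orthogonal $n$-frame, where $n\ge4$, is isomorphic as an ortholattice to $L(R)$ for some $*$-regular ring $R$.
\end{theorem}

The congruences of a modular ortholattice correspond, through the class of $0$, to the lattice ideals that are closed under perspectivity~\cite{Kalmbach}. We call these \emph{p-ideals}. The following two facts are standard, and we include their proofs for completeness. The first is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:frames}
Let $L$ be a subdirectly irreducible modular ortholattice.
\begin{enumerate}
\item For all nonzero $a,b\in L$ there are nonzero $a'\le a$ and $b'\le b$ with $a'\sim b'$.
\item If $L$ has height at least $n$, some interval $[0,u]$ has an orthogonal $n$-frame.
\end{enumerate}
\end{lemma}

Projections $e$ and $e'$ of $R$ are \emph{equivalent} if there are $f\in e'Re$ and $g\in eRe'$ with $gf=e$ and $fg=e'$. We do not require $g=f^*$, so equivalence says nothing about lengths.

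\begin{lemma}\label{lem:simple}
Let $R$ be a $*$-regular ring. Projections $e,e'$ with $eR\sim e'R$ are equivalent. If $L(R)$ is simple, then $R$ is an algebra over a prime field, which the involution fixes pointwise.
\end{lemma}

\begin{proof}
An axis $C$ gives $eR\oplus C=e'R\oplus C$, so the modules $eR$ and $e'R$ are isomorphic. An isomorphism and its inverse are left multiplications by elements $f$ and $g$ as required. Consequently the members of $L(R)$ contained in a given two-sided ideal form a p-ideal. If $L(R)$ is simple, then $R$ is therefore simple, and its center is a field. The prime subfield is fixed because $1^*=1$.
\end{proof}

\section{Finite certificates}\label{sec:cert}

The failure of an equation in $L(M)$ depends on finitely many vectors. It involves only their sums and their orthogonality, and makes no reference to scalars. This will let us compare spaces over unrelated rings.

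In a modular ortholattice, $a=b$ holds exactly when $(a\vee b)\wedge(a\wedge b)^\perp=0$. Every equation is thus equivalent to one of the form $s=0$. By the De~Morgan laws we may assume that $s$ is built by joins and meets from the expressions $x_i$, $x_i^\perp$, $0$ and $1$. This does not change the number of occurrences of variables and constants. We regard $s$ as a binary tree with these expressions at its leaves.

\begin{definition}\label{def:cert}
A \emph{certificate} for $s$ in a space $M$ is a labelling of the nodes of $s$ by vectors of $M$ such that:
\begin{enumerate}
\item the label of the root is nonzero;
\item a meet has the same label as each of its two children;
\item the label of a join is the sum of the labels of its children;
\item every leaf $0$ has the label $0$;
\item for each $i$, the labels of the leaves $x_i$ are orthogonal to the labels of the leaves $x_i^\perp$.
\end{enumerate}
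\end{definition}

\begin{lemma}\label{lem:cert}
The equation $s=0$ fails in $L(M)$ if and only if $s$ has a certificate in $M$.
\end{lemma}

\begin{proof}
Suppose that $s$ has a nonzero value when each $x_i$ is interpreted as $X_i$. Label the root by a nonzero vector of this value, and proceed towards the leaves, keeping each label inside the value of its subterm. At a meet, pass the label to both children. At a join, write it as a sum of two vectors from the values of the children. Condition~(5) holds because the labels concerned lie in $X_i$ and $X_i^\perp$.

Conversely, given a certificate, let $X_i$ be the submodule generated by the labels of the leaves $x_i$. By~(5), the labels of the leaves $x_i^\perp$ lie in $X_i^\perp$. By induction from the leaves, every label lies in the value of its subterm. The value of $s$ is then nonzero by~(1).
\end{proof}

Let $U$ be an additive subgroup of a space $M$. A \emph{copy} of $U$ in a space $M'$ is an injective additive map $U\to M'$ that sends orthogonal pairs to orthogonal pairs. If $U$ contains the labels of a certificate, any copy of $U$ carries them to a certificate in $M'$.

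\history
Labelling the subterms of a lattice term by vectors is an established technique. It underlies the test of Hutchinson and Cz\'edli for identities of submodule lattices~\cite{HC}, and Herrmann and Roddy used a version for ortholattices in their work on the atomic case~\cite{HR99,HR00}.

\section{The Gram game}\label{sec:game}

To copy a configuration it is enough to find independent vectors whose inner products satisfy all the linear relations satisfied by the original ones. We shall be able to choose the entries of the new Gram matrix off the diagonal, but not those on it. We therefore give the diagonal to an opponent.

\subsection{The game}
Let $k$ be a field, let $F$ and $\Sigma\ne0$ be vector spaces over $k$, and let $\Gamma=(\gamma_{ab})$ be a symmetric $m\times m$ matrix with entries in $F$.

\begin{definition}
The game $\mathrm G(\Gamma,\Sigma)$ has rounds $j=1,\dots,m$. In round $j$ the \emph{builder} names elements $h_{aj}=h_{ja}$ of $\Sigma$ for all $a<j$, and the \emph{challenger} then names an element $h_{jj}$ of $\Sigma$. The builder wins if some $k$-linear map $\theta\colon F\to\Sigma$ satisfies $\theta(\gamma_{ab})=h_{ab}$ for all $a$ and $b$.
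\end{definition}

Let $W_j$ be the $k$-span of the entries $\gamma_{ab}$ with $a,b\le j$, and let $W_j'$ be the span of those among them with $(a,b)\ne(j,j)$. With $W_0=0$, we have $W_{j-1}\subseteq W_j'\subseteq W_j$. We call $\Gamma$ \emph{progressive} if $\gamma_{jj}\notin W_j'$ for every $j$.

\begin{proposition}\label{prop:game}
If $\Gamma$ is progressive, the builder has a winning strategy in $\mathrm G(\Gamma,\Sigma)$. Otherwise the challenger has one.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is progressive. The builder enters round $j$ with a linear map $\theta\colon W_{j-1}\to\Sigma$ that agrees with all earlier moves. The builder extends it linearly to $W_j'$ in any way, and names $h_{aj}=\theta(\gamma_{aj})$ for $a<j$. Since $W_j=W_j'\oplus k\gamma_{jj}$, the map extends to $W_j$ with $\theta(\gamma_{jj})=h_{jj}$, whatever the challenger names. After the last round it extends to $F$.

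If $\gamma_{jj}\in W_j'$ for some $j$, at most one value of $h_{jj}$ is compatible with the preceding moves, and the challenger names another.
\end{proof}

\begin{example}
The vectors $1,t,t^2$ of $E_1(k)$, where $t=t_1$, have the Gram matrix
\[
\begin{pmatrix}t&t^2&t^3\\ t^2&t^3&t^4\\ t^3&t^4&t^5\end{pmatrix}.
\]
It is progressive. Since $\gamma_{13}=\gamma_{22}$, the builder must repeat in round $3$ the challenger's answer from round $2$. The builder's moves therefore cannot be fixed in advance.
\end{example}

\subsection{Generic diagonal forms}
The example is typical of the spaces $E_n(k)$. In the next lemma, dimension is taken over $k$, and may greatly exceed $n$.

\begin{lemma}\label{lem:keller}
Every finite-dimensional $k$-subspace $U$ of $E_n(k)$ has a $k$-basis whose Gram matrix is progressive. In particular, the form of $E_n(k)$ is anisotropic.
\end{lemma}

\begin{proof}
Multiplying $U$ by a common denominator $d$ multiplies all inner products by $d^2$, and does not change the $k$-linear relations among them. We may therefore assume that the vectors of $U$ have polynomial coordinates.

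Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $E_n(k)$, and let $\delta_1,\dots,\delta_n$ be that of $\mathbb Z^n$. Order $\mathbb Z^n$ lexicographically. Give the monomial vector $t^\alpha\varepsilon_i$ the \emph{weight} $2\alpha+\delta_i$. The weight determines $i$, as the position of its only odd coordinate, and hence also $\alpha$. For a nonzero polynomial vector $x$, let $w(x)$ be the greatest weight of a monomial vector that occurs in $x$. Since distinct monomial vectors have distinct weights, Gaussian elimination over $k$ gives a basis $u_1,\dots,u_m$ of $U$ with $w(u_1)<\dots<w(u_m)$.

The inner product of two monomial vectors of weights $v$ and $v'$ is either $0$ or $t^{(v+v')/2}$, and it is $t^v$ when the vectors coincide. If $a,b\le j$ and $(a,b)\ne(j,j)$, then $w(u_a)+w(u_b)<2w(u_j)$, so the monomial $t^{w(u_j)}$ does not occur in $\ip{u_a}{u_b}$. In $\ip{u_j}{u_j}$ it arises only from the product of the leading term with itself. Its coefficient there is the square of the leading coefficient of $u_j$, which is nonzero. Thus $\ip{u_j}{u_j}\notin W_j'$.

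The case $m=1$ gives anisotropy.
\end{proof}

\subsection{A ring as the challenger}
We now let the answers be the actual lengths of vectors in a $*$-regular ring.

\begin{theorem}\label{thm:copy}
Let $k$ be a prime field, and let $R$ be a $*$-regular $k$-algebra. Suppose that $e_1,\dots,e_m$ are nonzero projections of $R$, all equivalent to $e_1$, with $e_ae_b=0$ for $a\ne b$. Then, for every $n$, every $m$-dimensional $k$-subspace $U$ of $E_n(k)$ has a copy in $R$.
\end{theorem}

\begin{proof}
\emph{An orthogonal basis.}
Write $e=e_1$, and choose $f_a\in e_aRe$ and $g_a\in eRe_a$ with $g_af_a=e$ and $f_ag_a=e_a$. For $a\ne b$ we have $f_a^*f_b=0$ and $g_af_b=0$. The element $\sigma_a=f_a^*f_a$ of $eRe$ satisfies
\[
\sigma_a\,g_ag_a^*=f_a^*e_ag_a^*=(g_ae_af_a)^*=e.
\]
Taking adjoints gives $g_ag_a^*\,\sigma_a=e$, so $\sigma_a$ is invertible in $eRe$.

\emph{The play.}
Let $u_1,\dots,u_m$ be a basis of $U$ with progressive Gram matrix $\Gamma$. Let $\Sigma$ be the $k$-space of self-adjoint elements of $eRe$. The builder follows a winning strategy in $\mathrm G(\Gamma,\Sigma)$, and in round $j$ we construct a vector
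\[
z_j=f_j+\sum_{a<j}f_ac_{aj},\qquad c_{aj}\in eRe.
\]
For $b<j$, vectors of this form satisfy
\[
z_b^*z_j=\sigma_bc_{bj}+\sum_{a<b}c_{ab}^*\sigma_ac_{aj}.
\]
When the builder has named the elements $h_{bj}$, we define, successively for $b=1,\dots,j-1$,
\[
c_{bj}=\sigma_b^{-1}\Bigl(h_{bj}-\sum_{a<b}c_{ab}^*\sigma_ac_{aj}\Bigr).
\]
Then $z_b^*z_j=h_{bj}$, and also $z_j^*z_b=h_{bj}^*=h_{jb}$. The challenger answers with $h_{jj}=z_j^*z_j$, which belongs to $\Sigma$.

\emph{The copy.}
The builder wins, so a $k$-linear map $\theta$ satisfies $z_a^*z_b=\theta(\ip{u_a}{u_b})$ for all $a$ and $b$. Let $\psi\colon U\to R$ be the $k$-linear map with $\psi(u_j)=z_j$. Since $k$ is central and fixed by the involution,
\[
\psi(x)^*\psi(y)=\theta(\ip xy)\qquad(x,y\in U).
\]
Hence $\psi$ preserves orthogonality. If $x=\sum_{a\le j}\lambda_au_a$ with $\lambda_j\ne0$, then $g_j\psi(x)=\lambda_je\ne0$. Hence $\psi$ is injective.
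\end{proof}

\history
Diagonal forms with independent indeterminates as coefficients are those from which Keller built his non-classical Hilbert space~\cite{Keller}, whence our letter $K$. The separation of the coordinates by the parity of their weights is familiar from that construction. The recursion for the $c_{bj}$ is a block Cholesky factorization. The extension of $\theta$ one degree at a time resembles the classical construction of moment functionals for orthogonal polynomials.

\section{The proofs of Theorems A and B}\label{sec:ab}

Longer certificates require more projections in Theorem~\ref{thm:copy}. We first find one ring, over one prime field, that has enough of them for all certificates.

\begin{lemma}\label{lem:ring}
Let $\cV$ be a variety of modular ortholattices of unbounded height. There are a prime field $k$ and a $*$-regular $k$-algebra $R$ with $L(R)\in\cV$ that satisfies the hypothesis of Theorem~\ref{thm:copy} for every $m$.
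\end{lemma}

\begin{proof}
Fix $m\ge4$. By Lemma~\ref{lem:frames}(2), some member of $\cV$ has an orthogonal $m$-frame. Take its quotient by a maximal proper congruence. The images of the elements of the frame are mutually orthogonal and pairwise perspective, and have join $1$. If one of them were $0$, all would be, because only $0$ is perspective to $0$. They therefore form an orthogonal $m$-frame in a simple member of $\cV$.

By Theorem~\ref{thm:vn}, this member is isomorphic to $L(R_m)$ for a $*$-regular ring $R_m$. By Lemma~\ref{lem:simple}, the ring $R_m$ is an algebra over a prime field $k_m$, and it has $m$ nonzero, mutually orthogonal, equivalent projections.

Let $R$ be an ultraproduct of the rings $R_m$ over a nonprincipal ultrafilter. By \L o\'s's theorem, it is $*$-regular and has $m$ such projections for every $m$. Its center contains the ultraproduct of the fields $k_m$, and we let $k$ be the prime subfield of that field. The ortholattice of a $*$-regular ring is first-order definable on its projections, with order $e'e=e$ and orthocomplement $1-e$. Hence $L(R)$ is isomorphic to the ultraproduct of the $L(R_m)$, and belongs to $\cV$.
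\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
\emph{The equivalence.}
A variety that contains $\cK(k)$ has unbounded height, since $K_n(k)$ is simple and has height $n$. Conversely, let $\cV$ have unbounded height, and take $k$ and $R$ from Lemma~\ref{lem:ring}. Suppose that $s=0$ fails in $K_n(k)$. By Lemma~\ref{lem:cert}, the term $s$ has a certificate in $E_n(k)$. Its labels span a finite-dimensional $k$-subspace, which has a copy in $R$ by Theorem~\ref{thm:copy}. Thus $s$ has a certificate in $R$, and $s=0$ fails in $L(R)$. Every equation of $\cV$ therefore holds in $K_n(k)$, that is, $K_n(k)\in\cV$.

\emph{Incomparability.}
Hutchinson and Cz\'edli~\cite{HC} give, for all integers $p\ge0$ and $q\ge1$, a lattice identity that holds in the submodule lattices of all modules over a unital ring exactly when the equation $px=q$ is solvable in the ring. Let $k\ne k'$ be prime fields. If $k'$ has positive characteristic, take $(p,q)=(0,\operatorname{char}k')$, and otherwise take $(p,q)=(\operatorname{char}k,1)$. The equation is solvable in $k'$ and not in $k$. We obtain a lattice inequality $s\le s'$ that holds for the subspaces of every $k'$-space, and hence in $\cK(k')$, but fails for certain subspaces $X_i$ of a $k$-space.

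Choose a vector in the value of $s$ but not in that of $s'$. Starting with this vector, label $s$ as in the proof of Lemma~\ref{lem:cert}, and let $U\cong k^d$ be the span of the labels. At the subspaces $X_i\cap U$ the vector still lies in the value of $s$, and by monotonicity it lies outside the value of $s'$. Extension of scalars embeds the subspace lattice of $k^d$ in the lattice $K_d(k)$. The inequality thus fails in $K_d(k)$, and $\cK(k)\not\subseteq\cK(k')$.

Finally, a subvariety of $\cK(k)$ of unbounded height contains some $\cK(k')$. Then $k'=k$, and the subvariety is all of $\cK(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $\cV\not\subseteq[\MO_\omega]$, and choose a subdirectly irreducible $L\in\cV$ outside $[\MO_\omega]$. The height of $L$ is at least three, since otherwise every finitely generated subalgebra of $L$ would embed in $\MO_\omega$.

If $L$ has infinite height, Theorem~\ref{thm:b} places the plane $K_3(k)$ in $\cV$ for some prime field $k$. If $L$ has finite height, choose $u$ such that $[0,u]$ has height three. By Lemma~\ref{lem:frames}(1), any two distinct atoms of this interval are perspective, and an axis below their join is a third atom. Thus $[0,u]$ is an orthocomplemented projective plane in $\cV$.
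\end{proof}

\section{The proof of Theorem C}\label{sec:c}

A configuration in an arbitrary $*$-regular ring need not have a progressive Gram matrix. To copy it into a finite-dimensional space, we treat its inner products as noncommuting variables, subject only to their linear relations. The point to be proved is that the resulting form is anisotropic.

Let $W$ be a vector space over a field $k$, with basis $(w_i)$. Let $D$ be the \emph{free field} on $W$, the universal field of fractions of the free algebra on the $w_i$. A matrix over $D$ is \emph{linear} if it is a finite sum $M=M_0+\sum_iM_iw_i$ with $M_0$ and the $M_i$ over $k$. For a $k$-subspace $P$ of columns, put $M[P]=M_0P+\sum_iM_iP$. This does not depend on the basis of $W$. We use three facts from Cohn's theory~\cite{Cohn,CR}; for the third, see also~\cite{FR}.
\begin{enumerate}
\item[(F1)] Every $k$-linear involution of $W$ extends to an involution of the division ring $D$.
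\item[(F2)] Every element of $D$ has the form $cM^{-1}b$, where $M$ is an invertible linear matrix and $c$ and $b$ are a row and a column over $k$.
\item[(F3)] If a square linear matrix $M$ is not invertible over $D$, then $\dim M[P]<\dim P$ for some $k$-subspace $P$.
\end{enumerate}

\begin{proposition}\label{prop:free}
Let $U$ and $W$ be $k$-spaces, let $*$ be a linear involution of $W$, and let $\beta\colon U\times U\to W$ be bilinear. Suppose that $\beta(v,u)=\beta(u,v)^*$ for all $u,v$, and that $\beta(u,u)\ne0$ for $u\ne0$. Then the hermitian form on $U\otimes_kD$ given by $\ip{u\otimes\alpha}{v\otimes\gamma}=\alpha^*\beta(u,v)\gamma$ is anisotropic.
\end{proposition}

\begin{proof}
We may assume that $U=k^d$. Let $G=G^*$ be the matrix of $\beta$, which is linear. Suppose that $x^*Gx=0$ for some nonzero $x\in D^d$.

\emph{Step 1: a minimal linear system.}
There are a linear $N\times(N+1)$ matrix $A$ of rank $N$, a nonzero column $y$ over $D$, and a matrix $C$ over $k$ such that
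\[
Ay=0,\qquad x=Cy.
\]
Indeed, apply (F2) to each coordinate of $x$, let $M$ be the diagonal sum of the resulting matrices, and stack the columns into one column $b$. Then take $A=(M\ \ {-b})$ and $y=(M^{-1}b,1)$. Choose such a system with $N$ least. The kernel of $A$ is $yD$.

By minimality, $y$ lies in $P\otimes D$ for no proper subspace $P$ of $k^{N+1}$. Otherwise we could restrict $A$ and $C$ to $P$ and keep $\dim P-1$ independent rows of $A$, obtaining a smaller system. It follows that
\begin{equation}\label{eq:a}
\dim A[P]\ge\dim P\ \text{ for }P\ne k^{N+1},\qquad A[k^{N+1}]=k^N.
\end{equation}
For if $\dim A[P]<\dim P$, then $A$ has a nonzero kernel in $P\otimes D$, which therefore contains $y$. The second assertion holds because $A$ has rank $N$. Dually,
\begin{equation}\label{eq:b}
\dim A^*[P]>\dim P\ \text{ for }0\ne P\subseteq k^N.
\end{equation}
To see this, put $Q=A^*[P]=A_0^{T}P+\sum_iA_i^{T}P$, and write ${}^\circ$ for annihilators. Then $A[Q^\circ]\subseteq P^\circ\ne k^N$. By \eqref{eq:a}, the subspace $Q^\circ$ is proper, and $N+1-\dim Q\le N-\dim P$.

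\emph{Step 2: a matrix identity.}
Put $H=C^{T}GC$, so that $y^*Hy=0$. The column space of $A^*$ has dimension $N$ and is annihilated by $y^*$. It therefore contains $Hy$, and the square linear matrix
\[
B=\begin{pmatrix}H&A^*\\ A&0\end{pmatrix}
\]
has a nonzero kernel. By (F3), there is $P\subseteq k^{N+1}\oplus k^N$ such that $Q=B[P]$ has smaller dimension than $P$.

Let $P'=P\cap(0\oplus k^N)$, and let $P''$ be the projection of $P$ to $k^{N+1}$. Let $Q'=Q\cap(k^{N+1}\oplus0)$, and let $Q''$ be the projection of $Q$ to $k^N$. Then $A^*[P']\subseteq Q'$ and $A[P'']\subseteq Q''$, and
\[
(\dim P'-\dim Q')+(\dim P''-\dim Q'')>0.
\]
By \eqref{eq:b}, the first difference is negative unless $P'=Q'=0$. By \eqref{eq:a}, the second is at most $0$ unless $P''=k^{N+1}$, in which case $Q''=k^N$ and it equals $1$. Both exceptional cases must therefore occur. So $P=\{(\xi,-J\xi)\}$ and $Q=\{(J'\eta,\eta)\}$ are graphs, for matrices $J$ and $J'$ over $k$, and the inclusion $B[P]\subseteq Q$ reads
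\[
H=A^*J+J'A.
\]
Since $H=H^*$, the matrix $Z=J-(J')^{T}$ satisfies $A^*Z=Z^{T}A$. Hence $A^*Zy=0$, and $Zy=0$ because $A^*$ is injective. By Step~1, the kernel of $Z$ is all of $k^{N+1}$. Thus
\begin{equation}\label{eq:h}
H=A^*J+J^{T}A.
\end{equation}

\emph{Step 3: descent to $k$.}
Let $\xi\in k^{N+1}$ satisfy $J\xi=0$. By \eqref{eq:h}, we have $\beta(C\xi,C\xi)=\xi^{T}H\xi=0$, whence $C\xi=0$. Then $H\xi=0$, and \eqref{eq:h} gives $J^{T}A\xi=0$. This shows that $A[\ker J]\subseteq\ker J^{T}$. Since $J$ is an $N\times(N+1)$ matrix, $\dim\ker J^{T}=\dim\ker J-1$, and \eqref{eq:a} forces $\ker J=k^{N+1}$. As $C$ vanishes on $\ker J$, we obtain $C=0$ and $x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
We use two known results. Every variety of modular ortholattices is generated by its simple members (Herrmann and Roddy~\cite{HR99}). Every simple modular ortholattice of height at least four is isomorphic, as an ortholattice, to $L(R)$ for a $*$-regular ring $R$ (Micol~\cite{Micol}).

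If $s=0$ fails somewhere, it thus fails either in height at most three or in a simple lattice $L(R)$. In the second case $R$ is an algebra over a prime field $k$, by Lemma~\ref{lem:simple}, and $s$ has a certificate in $R$. Let $U$ be the $k$-span of its labels. The labels of the leaves already span $U$, so $\dim U\le\ell$.

Apply Proposition~\ref{prop:free} with $W=R$, regarded only as a $k$-space with involution, and with $\beta(u,v)=u^*v$. Then $U\otimes D$ is a space of dimension at most $\ell$ over $D$, and $u\mapsto u\otimes1$ is a copy of $U$ in it. By Lemma~\ref{lem:cert}, the equation fails in $L(U\otimes D)$.
\end{proof}

\history
Proposition~\ref{prop:free} is a noncommutative relative of the theorem of Amer and Brumer, by which quadratic forms $f$ and $g$ over $k$ have a common nontrivial zero exactly when $f+tg$ is isotropic over $k(t)$~\cite{Amer,Brumer}. With noncommuting variables there is no restriction on the number of forms. The dimension count in Step~2 is the usual argument with stable representations of a quiver.

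\section{Remarks}\label{sec:remarks}

The first two remarks combine Section~\ref{sec:c} with known results. The third states what we have not proved.

\begin{remark}[Atomistic extensions]
Frink embedded every complemented modular lattice in an atomistic one~\cite{Frink}. Herrmann and Roddy proved that a modular ortholattice embeds in an atomistic modular ortholattice exactly when it lies in the variety generated by those of finite height~\cite{HR14}. By Theorem~\ref{thm:c}, every modular ortholattice has such an embedding.
\end{remark}

\begin{remark}[Representations of rings]
The center of a subdirectly irreducible $*$-regular ring $R$ is a field, so $R$ is an algebra over a prime field. Proposition~\ref{prop:free}, with $U=W=R$ and $\beta(u,v)=u^*v$, gives an anisotropic hermitian form on $R\otimes D$. Left multiplication represents $R$ faithfully on this vector space, and it respects adjoints because $\beta(au,v)=\beta(u,a^*v)$. A $*$-regular ring with such a representation lies in the variety generated by the artinian $*$-regular rings, pseudo-inversion being included in the signature~\cite{Micol}. That variety therefore contains all $*$-regular rings. Herrmann had asked whether it contains the unit-regular ones~\cite[Open problem~(ii)]{H19}.
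\end{remark}

\begin{remark}[Subvarieties]\label{rem:open}
The lattice $L(U\otimes D)$ in the proof of Theorem~\ref{thm:c} is not claimed to lie in the variety of $L(R)$. Theorem~\ref{thm:copy} does stay within a given variety, but it applies only to configurations with a progressive Gram matrix. Neither argument decides whether every variety of modular ortholattices is generated by its members of finite height.
\end{remark}

\appendix
\section{Perspective parts}\label{app}

We prove Lemma~\ref{lem:frames} by the methods of~\cite[Part~I]{vN}. Three consequences of the modular law are needed.
\begin{enumerate}
\item[(P1)] If $x\wedge y=z\wedge y=0$ and $z\le x\vee y$, then $z\sim x\wedge(z\vee y)$, with axis $y$.
\item[(P2)] If $a\sim b$ and $a'\le a$, then $a'\sim b'$ for some $b'\le b$. This is (P1) with $x=b$, $z=a'$ and $y$ an axis.
\item[(P3)] If $a\sim b\sim c$ and $a\wedge b=(a\vee b)\wedge c=0$, then $a\sim c$.
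\end{enumerate}
For (P3), choose axes $x\le a\vee b$ and $y\le b\vee c$. The join of $x\vee y$ with either $a$ or $c$ is $a\vee b\vee c$. Since $(a\vee b)\wedge(b\vee c)=b$, we have $(a\vee b)\wedge y=0$. Hence $(a\vee b)\wedge(x\vee y)=x$, and $a\wedge(x\vee y)=0$. In the same way $c\wedge(x\vee y)=0$, so $x\vee y$ is an axis.

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
(1) Call two elements \emph{linked} if there are nonzero perspective elements below them. We first show that $a\sim b\sim c$ and $a\ne0$ imply that $a$ and $c$ are linked. If $a\wedge b$ or $b\wedge c$ is nonzero, apply (P2) to that element. Otherwise put $z=(a\vee b)\wedge c$. If $z=0$, apply (P3). If $z\ne0$, then (P1) gives $z\sim a\wedge(z\vee b)$.

Let $I(a)$ be the set of elements not linked with $a$. It is closed downwards, and by (P2) and the preceding paragraph it is closed under perspectivity. Let $x,y\in I(a)$. To show that $x\vee y\in I(a)$, we may replace $y$ by $y\wedge(x\wedge y)^\perp$ and assume that $x\wedge y=0$. Suppose that a nonzero $z\le x\vee y$ is perspective to an element below $a$. Then $z\wedge y=0$ by (P2), since $y\in I(a)$. By (P1), the element $z$ is perspective to an element below $x$, and so belongs to $I(a)$, which is absurd. Thus $I(a)$ is a p-ideal.

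If nonzero elements $a$ and $b$ were not linked, the p-ideals $I(a)$ and $\bigcap_{x\in I(a)}I(x)$ would contain $b$ and $a$, respectively. Their intersection is $\{0\}$, because every nonzero element is linked with itself. This contradicts subdirect irreducibility.

(2) A chain $c_0<\dots<c_n$ gives nonzero, mutually orthogonal elements $a_i=c_i\wedge c_{i-1}^\perp$. Suppose that nonzero elements $b_i\le a_i$, all perspective to $b_1$, have been found for $i\le j$, where $j<n$. By~(1), some nonzero $b_1'\le b_1$ is perspective to some $b_{j+1}\le a_{j+1}$. Replace $b_1$ by $b_1'$, and use (P2) to replace $b_2,\dots,b_j$ by elements below them that are perspective to $b_1'$. Starting from $b_1=a_1$, we reach $j=n$. The resulting elements are mutually orthogonal, so they are pairwise perspective by (P3). They form an orthogonal $n$-frame of $[0,b_1\vee\dots\vee b_n]$.
\end{proof}

\end{document}
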